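\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROB}[THM]{Problem}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Inf}{Inf}

\title{Vertex Weights Decide Directed Tangles Only in Part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weighting of the vertices \emph{decides} a tangle if every separation in the tangle points to its heavier side. Every tangle of an undirected graph is decided by some weighting. We show that this fails for digraphs: for every large $k$ there is a directed $k$-tangle that no weighting decides, not even on the separations of order $<(1-10^{-9})k$. We also show that every directed $k$-tangle is decided by a weighting on the separations of order $<11k/20$.
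\end{abstract}

\section{Introduction}

A tangle, in the sense of Robertson and Seymour~\cite{RS}, describes a highly connected part of a graph without naming any of its vertices. It records only on which side of each low-order separation that part lies. Giannopoulou, Kawarabayashi, Kreutzer and Kwon~\cite{GKKK} carried this notion over to digraphs, where a separation may be crossed by arcs as long as they all cross it in the same direction. They proved a tangle tree-decomposition theorem for digraphs, and directed tangles have since appeared, for instance, in the proof of Lichiardopol's conjecture by Albrechtsen and Steiner~\cite{AS}.

The simplest directed tangles come from vertex sets. Suppose that a digraph has a set $X$ of $3k$ vertices any two of which are joined by arcs in both directions. Every separation of order $<k$ has exactly one side that contains $X$, and choosing that side every time yields a $k$-tangle. One can read off this tangle by counting the vertices of $X$ on the two sides of a separation.

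Diestel asked in~\cite{DHL} whether every tangle of a graph can be read off in this way from some vertex set. Elbracht, Kneip and Teegen~\cite{EKT} proved that it can if the vertices are counted with suitable weights. They extended this to tangles of hypergraphs and, more generally, to regular profiles in universes of set separations. The separations of a digraph are set separations too, and their order is defined in the same way. However, they do not form a universe, because two separations that are crossed in opposite directions cannot always be uncrossed. These results therefore leave the following problem open, and we know of no earlier work that treats it.

\begin{PROB}\label{prob}
Let $\tau$ be a $k$-tangle in a digraph $D$. Must there be a function $w\colon V(D)\to\N$ such that $w(A)<w(B)$ for all $(A,B)\in\tau$?
\end{PROB}

Here $\N$ includes $0$, and $w(A)=\sum_{v\in A}w(v)$. Known methods give half of what is asked for. The standard exchange argument for smallest covers of brambles, see Reed~\cite{Reed97,Reed99}, yields a function $w$ that is correct on all separations of order $<k/2$.

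In this paper we answer Problem~\ref{prob} in the negative. The failure is not confined to the last few orders below $k$: in our examples every weighting is already wrong on some separation of order $<(1-10^{-9})k$. On the other hand, we show that one can always do better than $k/2$, by finding a weighting that is correct on all separations of order $<11k/20$. Thus the proportion of the orders on which weights can be guaranteed to decide a tangle, which is $1$ for graphs, lies strictly between $1/2$ and $1$ for digraphs. We do not determine its exact value.

Section~\ref{sec:undecided} contains the definitions and the counterexample to Problem~\ref{prob}. In Section~\ref{sec:partial} we prove the positive result.

Tangles that no weighting decides were known for edge cuts of hypergraphs and, by an example of Geelen, for matroids; see~\cite{EKT}. We rule out weightings by the same averaging argument that is used there. In those settings, however, the order of a separation does not count elements that can carry weight. In a digraph it does, and the averaging has to work for the vertices in the separators as well. Our main task is to reconcile this with the tangle axioms.

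\section{Undecided tangles}\label{sec:undecided}

Let $D=(V,E)$ be a finite digraph, and let $A\cup B=V$. The pair $(A,B)$ is a \emph{forward separation} if $D$ has no arc from $B\sm A$ to $A\sm B$, and a \emph{backward separation} if $D$ has no arc from $A\sm B$ to $B\sm A$. In either case it is a \emph{separation}, with \emph{separator} $A\cap B$ and \emph{order} $|A\cap B|$. For an integer $k\ge1$, a \emph{$k$-tangle} in $D$ is a set $\tau$ of separations of order $<k$ such that
\begin{itemize}
\item[(T1)] for every separation $(A,B)$ of order $<k$, exactly one of $(A,B)$ and $(B,A)$ lies in $\tau$;
\item[(T2)] $A_1\cup A_2\cup A_3\ne V$ for all $(A_1,B_1),(A_2,B_2),(A_3,B_3)\in\tau$, distinct or not.
\end{itemize}
We call $A$ the \emph{small side} of $(A,B)\in\tau$.

The following theorem settles Problem~\ref{prob}.

\begin{THM}\label{thm:main}
For every sufficiently large $k$ there are a finite digraph $D=(V,E)$ and a $k$-tangle $\tau$ in $D$ with the following property. For every $w\colon V\to\R_{\ge0}$ that is not identically zero, some $(A,B)\in\tau$ of order $<(1-10^{-9})k$ satisfies $w(A)>w(B)$.
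\end{THM}

The proof takes up the rest of this section. We shall build a digraph whose low-order separations correspond to up-sets with a small edge boundary in a discrete cube. In the uniformly weighted cube, a half-cube and a union of two half-cubes in different coordinates have boundaries of the same size. We split the coordinates into two classes and perturb the edge capacities so as to break this tie in opposite ways: unions become more expensive in the first class, and intersections in the second. This lets a tangle regard the upper half-cubes as small in the first class and the lower half-cubes as small in the second. A much slighter bias in the measure then ensures that almost every point lies in a majority of these small half-cubes, and we discard the remaining points.

We begin with the cube. Put
\[ \varepsilon=10^{-4},\qquad \eta=16\varepsilon,\qquad \delta=\varepsilon^2/8, \]
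and fix an integer $m\ge2$ so large that
\begin{equation}\label{eq:m}
6m\,e^{-4\delta^2m}<\varepsilon^2/8 .
\end{equation}
Let $I$ and $J$ be disjoint sets of size $m$, and let $Q=\{0,1\}^{I\cup J}$, ordered coordinatewise. For $t\in T=[\frac12-\varepsilon,\frac12+\varepsilon]$ let $\mu_t$ be the product measure on $Q$ in which $x_i=1$ has probability
\[ p_i(t)=\begin{cases}t+\delta&\text{if }i\in I,\\ t-\delta&\text{if }i\in J.\end{cases} \]
All these probabilities are within $2\varepsilon$ of $\frac12$. We write $\mu=\mu_{1/2}$, and $\E_t$ for the average over a uniformly random $t\in T$.

An \emph{edge in direction $i$} is a set of two points of $Q$ that differ only in coordinate $i$. The \emph{boundary} $\partial F$ of a set $F\subseteq Q$ consists of the edges with exactly one end in $F$. Let $\Inf_i^t(F)$ be the sum of $\mu_t(e)$ over all $e\in\partial F$ in direction $i$, and let $\Inf^t(F)=\sum_i\Inf_i^t(F)$. Put $h(u)=u\log_2(1/u)$, with $h(0)=0$. We need four standard facts about product measures.

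\begin{LEM}\label{lem:tools}
Let $F\subseteq Q$ be an up-set, let $t\in T$, and put $u=\mu_t(F)$. Then
\begin{itemize}
\item[\rm(i)] $\frac{d}{dt}\mu_t(F)=\Inf^t(F)$;
\item[\rm(ii)] $\mu_t(F\cap F')\ge\mu_t(F)\,\mu_t(F')$ for every up-set $F'$;
\item[\rm(iii)] $\max\{h(u),h(1-u)\}\le(\frac12+\varepsilon)\Inf^t(F)$;
\item[\rm(iv)] $8u(1-u)\le\Inf^t(F)\,\bigl(1+\max_i\Inf_i^t(F)\bigr)$.
\end{itemize}
The same holds in every subcube of $Q$, with the conditional measure.
\end{LEM}

\begin{proof}
Part (i) is the Margulis--Russo formula and (ii) is Harris's inequality; see~\cite{BLM}. The sub-additivity of entropy~\cite[Chapter~4]{BLM}, applied to the indicator functions of $F$ and $Q\sm F$, states that
\[ h(u)\le\sum_ih(p_i)\Inf_i^t(F)\qquad\text{and}\qquad h(1-u)\le\sum_ih(1-p_i)\Inf_i^t(F). \]
Since $h$ is concave with $h(\frac12)=\frac12$ and $|h'(\frac12)|<\frac12$, this gives (iii).

For (iv), expand the indicator function $f$ of $F$ in the Fourier basis for $\mu_t$; see~\cite[Chapter~8]{OD}. With $s_i=p_i(1-p_i)\le\frac14$ we have $\sum_{S\ni i}\hat f(S)^2=s_i\Inf_i^t(F)$ and, as $F$ is an up-set, $\hat f(\{i\})^2=s_i\Inf_i^t(F)^2$. Hence
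\[ 2u(1-u)=2\sum_{S\ne\emptyset}\hat f(S)^2\le\sum_S|S|\,\hat f(S)^2+\sum_i\hat f(\{i\})^2\le\frac14\sum_i\bigl(\Inf_i^t(F)+\Inf_i^t(F)^2\bigr), \]
and (iv) follows.
\end{proof}

We now introduce the perturbation. Let $a_i(t)=1+\varepsilon$ if $i\in I$ and $t<\frac12$, or if $i\in J$ and $t>\frac12$. In all other cases let $a_i(t)=1-\varepsilon$. The \emph{capacity} of an edge $e$ in direction $i$ is $c(e)=\E_t[a_i(t)\mu_t(e)]$, so the total capacity of a boundary is
\begin{equation}\label{eq:cap}
c(\partial F)=\E_t\sum_ia_i(t)\Inf_i^t(F).
\end{equation}
Call an up-set $F$ \emph{cheap} if $c(\partial F)<1+\varepsilon^2/2$. The half-cubes $H_i=\{x\in Q:x_i=1\}$ are cheap, since $c(\partial H_i)=1$.

The construction has a symmetry: exchange $I$ and $J$ along a bijection, and then flip all coordinates. This map reverses the order of $Q$ and takes $\mu_t$ to $\mu_{1-t}$. It preserves $\mu$ and all capacities.

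By~\eqref{eq:cap}, every cheap up-set $F$ satisfies
\begin{equation}\label{eq:inf}
\E_t\Inf^t(F)\le\frac{1+\varepsilon^2/2}{1-\varepsilon}\le1+2\varepsilon .
\end{equation}
By Lemma~\ref{lem:tools}(i), therefore, $\mu_t(F)$ increases by at most $3\varepsilon$ as $t$ runs through $T$. Couple random points $X_t$ with distributions $\mu_t$ so that $X_t$ increases with $t$. Then, with probability at least $1-3\varepsilon$, either all the $X_t$ lie in $F$ or none does. Consequently, if $G$ is a Boolean combination of $r$ cheap up-sets, then
\begin{equation}\label{eq:transfer}
|\mu_t(G)-\mu(G)|\le3r\varepsilon\qquad\text{for all }t\in T.
\end{equation}

Our next lemma says that a cheap up-set either is unbalanced or is close to a half-cube. Its last step is an easy monotone case of the theorem of Friedgut, Kalai and Naor~\cite{FKN}.

\begin{LEM}\label{lem:classify}
If $F$ is a cheap up-set, then $\mu(F)\le\frac14+\eta$, or $\mu(Q\sm F)\le\frac14+\eta$, or $\mu(F\sd H_i)\le\eta$ for some $i\in I\cup J$.
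\end{LEM}

\begin{proof}
By~\eqref{eq:inf} there is a $t\in T$ with $\Inf^t(F)\le1+2\varepsilon$. Let $u$ be the smaller of $\mu_t(F)$ and $\mu_t(Q\sm F)$. Lemma~\ref{lem:tools}(iii) gives $h(u)\le\frac12+3\varepsilon$. The function $h$ is concave, with $h(\frac14)=h(\frac12)=\frac12$ and $h(\frac38)>0.53$. On $[\frac14,\frac12]$ it thus exceeds $\frac12$ by at least $0.24$ times the distance to the nearer endpoint. Hence $u\le\frac14+13\varepsilon$ or $u\ge\frac12-13\varepsilon$. In the first case we are done by~\eqref{eq:transfer}.

In the second case $8u(1-u)\ge2-1352\varepsilon^2\ge2-\varepsilon$. By Lemma~\ref{lem:tools}(iv) there is an $i$ with
\[ \Inf_i^t(F)\ge\frac{2-\varepsilon}{1+2\varepsilon}-1\ge1-5\varepsilon . \]
The sets $F$ and $H_i$ agree at both ends of every edge of $\partial F$ in direction $i$. So $\mu_t(F\sd H_i)\le5\varepsilon$, and~\eqref{eq:transfer} gives $\mu(F\sd H_i)\le11\varepsilon$.
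\end{proof}

The purpose of the factors $a_i(t)$ is the following lemma.

\begin{LEM}\label{lem:corner}
Let $F$ be a cheap up-set. Then $\mu\bigl(F\sd(H_i\cup H_{i'})\bigr)>8\eta$ for all distinct $i,i'\in I$, and $\mu\bigl(F\sd(H_j\cap H_{j'})\bigr)>8\eta$ for all distinct $j,j'\in J$.
\end{LEM}

\begin{proof}
The symmetry, followed by taking complements, turns the second assertion into the first. So suppose that the first fails for $i$ and $i'$, and fix $t\in T$. By~\eqref{eq:transfer} we have $\mu_t\bigl(F\sd(H_i\cup H_{i'})\bigr)\le137\varepsilon$. Let $Q_{00}$, $Q_{10}$ and $Q_{01}$ be the subcubes on which $(x_i,x_{i'})$ takes the indicated value, and put
\[ \alpha=\mu_t(F\mid Q_{00}),\qquad\beta=1-\mu_t(F\mid Q_{10}),\qquad\beta'=1-\mu_t(F\mid Q_{01}). \]
Each of the three subcubes has measure at least $\frac15$, so $\Delta=\alpha+\beta+\beta'$ is at most $685\varepsilon<\frac18$.

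Write $q=1-t-\delta$. The edges between $Q_{00}$ and the other two subcubes show that $\Inf_i^t(F)\ge q(1-\alpha-\beta)$ and $\Inf_{i'}^t(F)\ge q(1-\alpha-\beta')$. The directions $i$ and $i'$ thus contribute at least
\[ 2q\,a_i(t)(1-\Delta)\ge2q\,a_i(t)-1.1\Delta \]
to the sum in~\eqref{eq:cap}. For the other directions we apply Lemma~\ref{lem:tools}(iii) inside each of the three subcubes. Since $h(u)\ge3u$ for $u\le\frac18$, these directions contribute at least
\[ \frac{1-\varepsilon}{5}\cdot\frac{h(\alpha)+h(\beta)+h(\beta')}{\frac12+\varepsilon}\ge1.1\Delta . \]
The sum in~\eqref{eq:cap} is therefore at least $2(1-t-\delta)\,a_i(t)$ for every $t$. Averaging over $t$ yields
\[ c(\partial F)\ge1-2\delta+2\varepsilon\,\E_t\bigl|\tfrac12-t\bigr|=1-2\delta+\varepsilon^2=1+\tfrac34\varepsilon^2, \]
so $F$ is not cheap, a contradiction.
\end{proof}

Let $L_i=H_i$ for $i\in I$, and $L_j=Q\sm H_j$ for $j\in J$. Each of these sets has $\mu$-measure $\frac12+\delta$. Let $G$ be a cheap up-set or the complement of one. We call $G$ \emph{light} if $\mu(G)\le\frac14+\eta$, and \emph{small} if it is light or satisfies $\mu(G\sd L_i)\le\eta$ for some $i\in I\cup J$. The symmetry preserves both notions. By Lemma~\ref{lem:classify}, every cheap up-set is small or has a small complement.

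\begin{LEM}\label{lem:three}
The union of any three small sets has $\mu$-measure less than $1-\eta$.
\end{LEM}

\begin{proof}
Suppose that three small sets cover all of $Q$ except for measure at most $\eta$, and that exactly $r$ of them are not light. Then $r\ge1$, since $3(\frac14+\eta)<1-\eta$. For each of these $r$ sets choose an index $i$ such that the set is within $\eta$ of $L_i$. Let $R$ be the subcube of points that lie in none of the chosen $L_i$. The light sets then cover $R$ except for measure at most $(r+1)\eta$. This rules out $r=3$, since $\mu(R)\ge(\frac12-\delta)^3>4\eta$.

Suppose that $r=1$. By symmetry we may assume that $R=\{x:x_i=0\}$ with $i\in I$. Every light set $G$ satisfies $\mu(G\mid R)\le0.51$, and a light up-set even satisfies $\mu(G\mid R)\le\mu(G)\le0.26$. If one of our two light sets is an up-set, they thus miss a proportion of at least $0.23$ of $R$. If both are down-sets, they miss a proportion of at least $0.49^2$, by Lemma~\ref{lem:tools}(ii). Either way they miss more than $2\eta$ in measure, a contradiction.

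Hence $r=2$. Let $G$ be the light set. Since $\mu(R\sm G)\le3\eta$, we have $\mu(R)\le\frac14+4\eta$, so the two chosen indices are distinct. Then $\mu(R)=(\frac12-\delta)^2\ge\frac14-\eta$, and therefore
\[ \mu(G\mid R)\ge0.9,\qquad\mu(G\sm R)\le5\eta,\qquad\mu(G\sd R)\le8\eta . \]
By symmetry we may assume that $G$ is a cheap up-set, rather than the complement of one. If one of the chosen indices lies in $I$, then that coordinate is $0$ throughout $R$. Changing it to $1$ gives a subcube $R'$ disjoint from $R$ with $\mu(R')\ge\frac15$ and $\mu(G\mid R')\ge0.9$, contrary to $\mu(G\sm R)\le5\eta$. So $R=H_j\cap H_{j'}$ for distinct $j,j'\in J$, which contradicts Lemma~\ref{lem:corner}.
\end{proof}

It remains to turn the cube into a digraph. We keep only the points of
\[ \Omega=\Bigl\{x\in Q:\ \sum_{i\in I}x_i>\sum_{j\in J}x_j\Bigr\}. \]
Under each $\mu_t$ the difference of these two sums has mean $2\delta m$, so Hoeffding's inequality gives $\mu_t(Q\sm\Omega)\le e^{-4\delta^2m}$. Every point $x$ lies on $2m$ edges, and each such edge $e$ satisfies $(1+\varepsilon)\mu_t(e)\le3\mu_t(\{x\})$. By~\eqref{eq:m} it follows that
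\begin{equation}\label{eq:omega}
\mu(Q\sm\Omega)<\eta\qquad\text{and}\qquad\sum_{e\not\subseteq\Omega}c(e)<\varepsilon^2/8 .
\end{equation}

\begin{EX}\label{ex}
Let $k$ be so large that, with $M=k/(1+\varepsilon^2/4)$, the cube $Q$ has fewer than $\varepsilon^2M/8$ edges. Define a digraph $D=(V,E)$ as follows.
\begin{itemize}
\item For every $x\in\Omega$ take a set $K_x$ of $3k$ new vertices, and join any two of them by arcs in both directions.
\item For all $x,y\in\Omega$ with $x>y$, add all arcs from $K_x$ to $K_y$.
\item For every edge $e=\{x,x'\}\subseteq\Omega$ with $x<x'$ take $\lfloor Mc(e)\rfloor$ new vertices, the \emph{connectors} of $e$. Add all arcs from $K_x$ to these connectors, and all arcs from these connectors to $K_{x'}$.
\end{itemize}
\end{EX}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be as in Example~\ref{ex}. For $A\subseteq V$ write $\Omega_A=\{x\in\Omega:K_x\subseteq A\}$. Consider a separation $(A,B)$ of order $<k$. No set $K_x$ lies inside $A\cap B$, and none meets both $A\sm B$ and $B\sm A$. Hence $\Omega$ is the disjoint union of $\Omega_A$ and $\Omega_B$.

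Assume that $(A,B)$ is a forward separation, and let $F$ be the up-set in $Q$ generated by $\Omega_A$. Because of the arcs between the sets $K_x$, no point of $\Omega_B$ lies above a point of $\Omega_A$. Thus $F\cap\Omega=\Omega_A$. If $e\in\partial F$ and $e\subseteq\Omega$, then every connector of $e$ has an in-neighbour in $B\sm A$ and an out-neighbour in $A\sm B$, and so lies in $A\cap B$. Allowing for the rounding and, by~\eqref{eq:omega}, for the edges not contained in $\Omega$, we obtain
\[ c(\partial F)<\frac kM+\frac{\varepsilon^2}{8}+\frac{\varepsilon^2}{8}=1+\frac{\varepsilon^2}{2}. \]
So $F$ is cheap, and one of $F$ and $Q\sm F$ is small.

Let $\tau$ be the set of all separations $(A,B)$ of order $<k$ such that $\Omega_A=G\cap\Omega$ for some small set $G$. We have just seen that $\tau$ contains at least one orientation of every separation of order $<k$. Given $(A_1,B_1),(A_2,B_2),(A_3,B_3)\in\tau$, Lemma~\ref{lem:three} and~\eqref{eq:omega} provide a point $x\in\Omega_{B_1}\cap\Omega_{B_2}\cap\Omega_{B_3}$. Each of $A_1,A_2,A_3$ contains fewer than $k$ of the $3k$ vertices of $K_x$, so (T2) holds. In particular $\tau$ never contains both $(A,B)$ and $(B,A)$. Hence $\tau$ is a $k$-tangle.

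We now exhibit $2m$ members of $\tau$ that cannot all point to their heavier side. If $v$ is a connector of an edge $\{x,x'\}$ with $x<x'$, put $v^-=x$ and $v^+=x'$. If $v\in K_x$, put $v^-=v^+=x$. For $i\in I\cup J$ let
\[ U_i=\{v\in V:v^+_i=1\}\qquad\text{and}\qquad W_i=\{v\in V:v^-_i=0\}. \]
Then $U_i\cup W_i=V$. Every arc $uv$ of $D$ satisfies $u^+\ge v^-$, so none runs from $V\sm U_i$ to $V\sm W_i$. Thus $(U_i,W_i)$ is a forward separation. Its separator consists of the connectors of edges in direction $i$, so its order is at most
\[ Mc(\partial H_i)=M<(1-10^{-9})k . \]
Since $\Omega_{U_i}=H_i\cap\Omega$, we have $(U_i,W_i)\in\tau$ for $i\in I$ and $(W_j,U_j)\in\tau$ for $j\in J$.

Finally, let $w\colon V\to\R_{\ge0}$ be non-zero. The coefficient of $w(v)$ in $w(U_i)-w(W_i)$ is $v_i^++v_i^--1$. As $|I|=|J|$, we find that
\begin{align*}
&\sum_{i\in I}\bigl(w(U_i)-w(W_i)\bigr)+\sum_{j\in J}\bigl(w(W_j)-w(U_j)\bigr)\\
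&\qquad=\sum_{v\in V}w(v)\Bigl(\sum_{i\in I}(v_i^++v_i^-)-\sum_{j\in J}(v_j^++v_j^-)\Bigr).
\end{align*}
The right-hand side is positive, because $v^+,v^-\in\Omega$ for every $v$. So one of our $2m$ members of $\tau$ has a small side that is strictly heavier than its other side.
\end{proof}

\section{Partial deciders}\label{sec:partial}

In view of Theorem~\ref{thm:main}, the most one can ask of a weighting is that it decides a directed $k$-tangle up to some fixed proportion of $k$. We now show that this proportion can be taken larger than $1/2$.

\begin{THM}\label{thm:partial}
Let $\tau$ be a $k$-tangle in a finite digraph $D=(V,E)$. Then there is a function $w\colon V\to\N$ such that $w(A)<w(B)$ for all $(A,B)\in\tau$ of order $<11k/20$.
\end{THM}

We combine the exchange argument for brambles~\cite{Reed97,Reed99} with two tools that were used for graphs in~\cite{EKT}, linear programming duality and uncrossing. If no suitable $w$ exists, duality provides a random separation whose small side contains each vertex with probability at least $1/2$. We use two independent copies of it to shrink a smallest cover of a bramble that belongs to $\tau$, uncrossing the copies when both have the more frequent direction.

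Fix $D$ and $\tau$. A \emph{core} is a non-empty set $C\subseteq V$ such that $D[C]$ is strongly connected and $V\sm C$ is the union of two small sides of $\tau$. A \emph{cover} is a set of vertices that meets every core. For a set $X\subseteq V$ and a separation $(A,B)$ we write
\[ X*(A,B)=(X\sm A)\cup(A\cap B). \]
The next lemma is the exchange argument, in the form that we need.

\begin{LEM}\label{lem:cover}
Every cover has at least $k$ vertices. If $X$ is a cover and $(A,B)\in\tau$, then $X*(A,B)$ is a cover.
\end{LEM}

\begin{proof}
Let $Z\subseteq V$ with $|Z|<k$. List the strong components of $D-Z$ as $C_1,\dots,C_r$ so that no arc runs from a later component to an earlier one. For $0\le i\le r$ the pair
\[ s_i=(Z\cup C_1\cup\dots\cup C_i,\ Z\cup C_{i+1}\cup\dots\cup C_r) \]
is a separation of order $<k$. Since $V$ is not a small side, we have $s_0\in\tau$ and $s_r\notin\tau$. Choose $i$ with $s_{i-1}\in\tau$ and $s_i\notin\tau$. Then $C_i$ is a core disjoint from $Z$, so $Z$ is not a cover.

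For the second assertion, let $C$ be a core that misses $A\cap B$. Being strongly connected, $C$ lies in $A\sm B$ or in $B\sm A$. The former would violate (T2). So $C$ is disjoint from $A$, and therefore meets $X\sm A$.
\end{proof}

Separations with the same direction can be uncrossed as in graphs.

\begin{LEM}\label{lem:join}
Let $(A,B),(A',B')\in\tau$ be both forward or both backward. Then
\[ (A,B)\vee(A',B'):=(A\cup A',\,B\cap B') \]
is a separation, and $\bigl|X*\bigl((A,B)\vee(A',B')\bigr)\bigr|\ge k$ for every cover $X$.
\end{LEM}

\begin{proof}
The vertices outside $A\cup A'$ lie in both $B\sm A$ and $B'\sm A'$, while those outside $B\cap B'$ lie in $A\sm B$ or in $A'\sm B'$. So the pair is a separation with the same direction as the given ones. If its order is at least $k$, the claimed inequality is immediate. Otherwise it lies in $\tau$, because $A\cup A'\cup(B\cap B')=V$, and Lemma~\ref{lem:cover} applies.
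\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Let $\tau'$ be the set of members of $\tau$ of order $<11k/20$; it contains $(\emptyset,V)$. Let $\ell<11k/20$ be the largest order in $\tau'$. Suppose that the theorem fails. Then no non-negative real weighting satisfies the required strict inequalities either, since we could make it rational and clear denominators. By the minimax theorem there is a random $(A,B)\in\tau'$ such that $\Pr[v\in B]\le\Pr[v\in A]$ for every vertex $v$. Equivalently,
\begin{equation}\label{eq:dual}
\Pr[v\notin A]+\tfrac12\Pr[v\in A\cap B]\le\tfrac12\qquad\text{for all }v\in V.
\end{equation}

Let $X$ be a smallest cover, and put $n=|X|$. By Lemma~\ref{lem:cover} and~\eqref{eq:dual} we have $n\le\E|X*(A,B)|\le n/2+\ell$. Hence
\begin{equation}\label{eq:range}
k\le n\le2\ell .
\end{equation}

Label each member of $\tau'$ as forward or backward, choosing one label if both apply. One of the labels has probability $\lambda\ge\frac12$. Call the separations with that label \emph{frequent} and the others \emph{rare}. For $v\in V$ define
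\begin{align*}
\sigma_v&=\Pr[(A,B)\text{ is frequent and }v\in A\cap B],& x_v&=\Pr[(A,B)\text{ is frequent and }v\notin A]+\sigma_v/2,\\
\rho_v&=\Pr[(A,B)\text{ is rare and }v\in A\cap B],& y_v&=\Pr[(A,B)\text{ is rare and }v\notin A]+\rho_v/2.
\end{align*}
Then $x_v+y_v\le\frac12$ by~\eqref{eq:dual}. Moreover $\sum_v\sigma_v\le\lambda\ell$ and $\sum_v\rho_v\le(1-\lambda)\ell$.

Now take two independent copies $s$ and $s'$ of our random separation, and let
\[ X'=\begin{cases}
X*(s\vee s')&\text{if both are frequent},\\
(X*s)*s'&\text{if $s$ is frequent and $s'$ is rare},\\
(X*s')*s&\text{if $s$ is rare and $s'$ is frequent},\\
X*s&\text{if both are rare}.
\end{cases} \]
In the first case $|X'|\ge k$ by Lemma~\ref{lem:join}. In the other cases $X'$ is a cover. So
\begin{equation}\label{eq:lower}
\E|X'|\ge\lambda^2k+(1-\lambda^2)n .
\end{equation}

A vertex $v$ can get into $X'$ in two ways. The first is that it lies in $X$ and in none of the sets that are removed. For $v\in X$ this has probability at most
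\[ x_v^2+2x_vy_v+(1-\lambda)y_v=(x_v+y_v)^2+y_v(1-\lambda-y_v)\le\frac{1+(1-\lambda)^2}{4}=:q . \]
The second is that it is added as part of a separator and not removed afterwards. The probability that both copies are frequent and $v$ lies in the separator of $s\vee s'$ is
\[ (x_v+\sigma_v/2)^2-(x_v-\sigma_v/2)^2=2\sigma_vx_v . \]
The two mixed cases together contribute at most $2\sigma_vy_v+2\lambda\rho_v$, and the last case contributes $(1-\lambda)\rho_v$. The total is at most $\sigma_v+(1+\lambda)\rho_v$. Summing over all $v$ gives
\[ \E|X'|\le qn+(1+\lambda-\lambda^2)\ell . \]
Together with~\eqref{eq:lower} this yields
\[ \lambda^2k+(1-\lambda^2-q)\,n\le(1+\lambda-\lambda^2)\ell . \]

The left-hand side is an affine function of $n$. By~\eqref{eq:range}, the inequality therefore remains true when $n$ is replaced by at least one of $2\ell$ and $k$. With $n=2\ell$ it simplifies to $\lambda^2k\le\frac32\lambda^2\ell$. With $n=k$ it gives
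\[ k\le\frac{4(1+\lambda-\lambda^2)}{2+2\lambda-\lambda^2}\,\ell\le\frac{20}{11}\,\ell , \]
where the bound on the fraction is equivalent to $(1-2\lambda)(1+3\lambda)\le0$. Both outcomes contradict $\ell<11k/20$.
\end{proof}

Let $\gamma$ be the supremum of all $\gamma'\le1$ such that every directed $k$-tangle is decided by some weighting on its separations of order $<\gamma'k$. Theorems~\ref{thm:main} and~\ref{thm:partial} show that
\[ \tfrac{11}{20}\le\gamma\le1-10^{-9}. \]
We do not expect either bound to be sharp, and the value of $\gamma$ remains open.

\end{document}
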